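\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\ytableausetup{centertableaux,boxsize=1.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\QQ}{Q}
\DeclareMathOperator{\sst}{sst}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}

\title{Richardson tableaux and optimal steady-state times\\ for box-ball systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

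\begin{document}
\maketitle

\begin{abstract}
A box-ball system started from a permutation $w$ eventually separates into solitons, which form the rows of a tableau. Drucker, Garcia, Gunawan, Rumbolt, and Silver showed that this tableau is standard exactly when it is the Robinson--Schensted insertion tableau of $w$. We prove that this happens if and only if the transpose of the recording tableau of $w$ is a Richardson tableau, and that the property passes to consecutive patterns. Two conjectures of Cofie, Fugikawa, Gunawan, Stewart, and Zeng follow, including an enumeration by Motzkin numbers. We also determine the exact maximum time needed to reach steady state, for any prescribed soliton lengths and initial width. As a consequence, we prove the conjecture of Drucker et al.\ that a permutation of $n\geq5$ letters reaches steady state within $n-3$ moves, and that only one recording tableau requires that many.
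\end{abstract}

\section{Introduction}

A state of a \emph{box-ball system (BBS)} places balls labeled $1,\dots,n$ in distinct boxes of an infinite row. We write $e$ for an empty box. In one \emph{BBS move}, the balls $1,\dots,n$ jump in that order, each to the first empty box on its right. This system is due to Takahashi~\cite{Tak93}, following Takahashi and Satsuma~\cite{TS90}. We view a permutation $w\in S_n$ as the state with $w_m$ in box $m$. For example, $w=562341$ evolves as follows.
\[
\begin{array}{l*{15}{c}}
t=0\quad&5&6&2&3&4&1&e&e&e&e&e&e&e&e&e\\
t=1&e&e&5&6&e&2&1&3&4&e&e&e&e&e&e\\
t=2&e&e&e&e&5&6&2&e&e&1&3&4&e&e&e\\
t=3&e&e&e&e&e&e&5&2&6&e&e&e&1&3&4
\end{array}
\]

A \emph{run} is a maximal increasing string of balls in consecutive boxes. A state is \emph{steady} if all of its runs are preserved by all later moves, and these runs are then called \emph{solitons}. Every state $X$ becomes steady after finitely many moves, and the least such number is its \emph{steady-state time} $\sst(X)$. The solitons, taken from right to left, are the rows of the \emph{soliton decomposition} $\SD(X)$. Their lengths weakly decrease and form the \emph{soliton partition} of $X$.

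Let $\PP(w)$ and $\QQ(w)$ be the insertion and recording tableaux of $w$ under the Robinson--Schensted (RS) correspondence; see~\cite[Chapter~3]{Sag01}. In the example above, $\sst(w)=3$,
\[
\SD(w)=\PP(w)=\ytableaushort{134,26,5},\qquad \QQ(w)=\ytableaushort{125,34,6}.
\]

Drucker, Garcia, Gunawan, Rumbolt, and Silver~\cite{DGGRS23} studied when $\SD(w)=\PP(w)$ and how large $\sst(w)$ can be. Cofie, Fugikawa, Gunawan, Stewart, and Zeng~\cite{CFGSZ26} continued this work. We answer both questions.

\subsection{Soliton decompositions and Richardson tableaux}

By~\cite[Theorem~4.2]{DGGRS23}, the following are equivalent: $\SD(w)=\PP(w)$; the tableau $\SD(w)$ is standard; and $\sh\SD(w)=\sh\PP(w)$. Following~\cite{CFGSZ26}, we call such a permutation \emph{good}. It is shown there that goodness depends only on $\QQ(w)$, and the recording tableaux of good permutations are called \emph{good tableaux}. The same paper conjectures that good permutations are closed under consecutive pattern containment, and that good tableaux are counted by the Motzkin numbers. Here a \emph{consecutive pattern} of $w$ is a permutation whose letters are in the same relative order as some $w_iw_{i+1}\cdots w_j$.

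We identify the good tableaux using a class which Karp and Precup introduced to describe the components of Springer fibers that are Richardson varieties.

\begin{definition}[{\cite[Definition~1.3]{KP25}}]\label{def:richardson}
A standard tableau is a \emph{Richardson tableau} if the following holds for each entry $m$ in a row $r>1$: among the entries smaller than $m$ in rows $r-1,r,r+1,\dots$, the largest lies in row $r-1$.
\end{definition}

\begin{thmIntro}[Corollary~\ref{cor:patterns} and Theorem~\ref{thm:richardson}]\label{intro:good}
For a permutation $w$, the following are equivalent.
\begin{enumerate}
\item $\SD(w)=\PP(w)$.
\item $\SD(v)=\PP(v)$ for every consecutive pattern $v$ of $w$.
\item The transpose of $\QQ(w)$ is a Richardson tableau.
\end{enumerate}
\end{thmIntro}

This proves the first conjecture. The second follows from Karp and Precup's enumeration of Richardson tableaux, which also gives a product formula for each shape.

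\begin{corIntro}[Corollary~\ref{cor:count}]\label{intro:count}
The number of good tableaux of size $n$ is the $n$th Motzkin number.
\end{corIntro}

\subsection{Soliton partitions and steady-state times}

Our second result applies to all BBS states. For a partition $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ with positive parts and an integer $g\geq0$, put
\[
T(\Lambda,g)=\max_{\substack{1\leq k<N\\ \Lambda_k>\Lambda_{k+1}}}
\left\lceil\frac{g+\sum_{j=1}^{k}(\Lambda_j-\Lambda_{k+1})}{\Lambda_k-\Lambda_{k+1}}\right\rceil .
\]
If $\Lambda$ is a rectangle, there is no such $k$, and we set $T(\Lambda,g)=0$.

\begin{thmIntro}[Theorems~\ref{thm:upper} and~\ref{thm:sharp}]\label{intro:time}
If a BBS state $X$ has soliton partition $\Lambda$ and has $g$ empty boxes between its leftmost and rightmost balls, then
\[
\sst(X)\leq T(\Lambda,g).
\]
For every nonrectangular $\Lambda$ and every $g\geq0$, some such state attains equality.
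\end{thmIntro}

Permutations are the case $g=0$. For instance, $T(\Lambda,0)\leq1$ exactly when the parts of $\Lambda$ after the first are all equal. This contains the result of~\cite{CFGSZ26} that a permutation with a hook-shaped soliton partition has steady-state time at most $1$.

\subsection{Recording tableaux and the maximum steady-state time}

For $n\geq5$, let $\widehat Q$ be the standard tableau of shape $(n-3,2,1)$ whose second row is $3,4$ and whose third row is $n$. Every permutation with recording tableau $\widehat Q$ has steady-state time $n-3$ \cite[Theorem~6.7]{DGGRS23}, and \cite[Conjecture~1.1]{DGGRS23} asserts that all other permutations in $S_n$ take less time. The closest earlier work we know is~\cite{CFGSZ26}, which proves the bound $n-3$ for the hook case above and for permutations of RS shape $(n-3,2,1)$. We prove the whole conjecture.

\begin{thmIntro}[Corollary~\ref{cor:ascents} and Theorem~\ref{thm:n-3}]\label{intro:n-3}
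The steady-state time of a permutation is at most its number of ascents. If $n\geq5$ and $w\in S_n$, then $\sst(w)\leq n-3$, with equality if and only if $\QQ(w)=\widehat Q$.
\end{thmIntro}

Sections~\ref{sec:greene} and~\ref{sec:carriers} collect background on Greene's invariants and on carriers. Section~\ref{sec:good} proves Theorem~\ref{intro:good} and Corollary~\ref{intro:count}. In Section~\ref{sec:runs} we describe the dynamics one jump at a time. We use this description to prove Theorem~\ref{intro:time} in Section~\ref{sec:time} and Theorem~\ref{intro:n-3} in Section~\ref{sec:n-3}.

\section{Greene's invariants and their localized versions}\label{sec:greene}

Let $u$ be a word with distinct letters, and let $k\geq1$. Write $\dd_k(u)$ for the largest size of a union of $k$ decreasing subsequences of $u$. Let $\DD(u)$ be one more than the number of descents of $u$, with $\DD(u)=0$ if $u$ is empty, and put
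\[
\DD_k(u)=\max\bigl(\DD(u_1)+\dots+\DD(u_k)\bigr),
\]
where the maximum is over all partitions of $u$ into $k$ possibly empty subsequences. The \emph{$k$th defect} of $u$ is
\[
\delta_k(u)=\DD_k(u)-\dd_k(u).
\]

The first statement below is Greene's theorem~\cite{Gre74}. The second is due to Lewis, Lyu, Pylyavskyy, and Sen~\cite{LLPS}; see \cite[Section~2.2]{DGGRS23} for the present conventions.

\begin{theorem}\label{thm:greene}
Let $w$ be a permutation.
\begin{enumerate}
\item The first $k$ columns of $\PP(w)$ contain $\dd_k(w)$ entries.
\item The first $k$ columns of $\SD(w)$ contain $\DD_k(w)$ entries. The first rows of $\SD(w)$ and $\PP(w)$ have the same length.
\end{enumerate}
\end{theorem}

We also use two known facts about good permutations.

\begin{theorem}\label{thm:known}
Let $v,w\in S_n$.
\begin{enumerate}
\item \textup{\cite[Corollary~4.3]{DGGRS23}} The permutation $w$ is good if and only if $\delta_k(w)=0$ for all $k\geq1$.
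\item \textup{\cite{CFGSZ26}} If $\QQ(v)=\QQ(w)$, then $v$ is good if and only if $w$ is good.
\end{enumerate}
\end{theorem}

\section{Carriers}\label{sec:carriers}

\subsection{The first move of a permutation}

Fukuda's carrier algorithm \cite[Section~3.3]{Fuk04}, reviewed in \cite[Section~3]{DGGRS23}, computes a BBS move in one pass from left to right. While it reads a permutation, the balls in the carrier form the first row of the current insertion tableau. In this case the algorithm says the following.

\begin{lemma}\label{lem:first}
Apply one BBS move to $w\in S_n$. For $m\leq n$, box $m$ then holds the letter bumped from the first row when $w_m$ is inserted into $\PP(w_1\cdots w_{m-1})$, and it is empty if no letter is bumped. The first row of $\PP(w)$ occupies consecutive boxes starting at box $n+1$, in increasing order.
\end{lemma}

\subsection{Carriers of finite capacity}

\begin{definition}
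Let $u$ be a word with distinct letters, and choose letters $e_1<\dots<e_k$ larger than all of them. The \emph{$k$-carrier} is a set $C$ which starts as $\{e_1,\dots,e_k\}$ and reads $u$ from left to right. If the next letter $x$ is smaller than $\max C$, it is a \emph{hit}, and it replaces the least element of $C$ larger than $x$. Otherwise it is a \emph{miss}, and it replaces $\min C$.
\end{definition}

Finite carriers go back to~\cite{TM97}, and the number of hits is an energy in the sense of~\cite{FOY00}. The next lemma is known through that interpretation (see also~\cite{LLPS}). We include a direct proof.

\begin{lemma}\label{lem:hits}
The number of hits of the $k$-carrier on $u$ is $\DD_k(u)$.
\end{lemma}

\begin{proof}
Start $k$ piles with the letters $e_1,\dots,e_k$. Place the letters of $u$ on the piles in order, and score a point whenever a letter is placed on a larger one. The maximum score is $\DD_k(u)$. The carrier is one strategy: its set of top letters is $C$, and its score $s$ is the number of hits.

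Consider any other strategy, with top letters $C'$ and score $s'$. For real $y$, put
\[
F(y)=|C'\cap(y,\infty)|-|C\cap(y,\infty)|,\qquad \varphi=\max_y F(y)\geq0.
\]
The quantity $s'-s+\varphi$ starts at $0$, so it suffices to show that it never increases. Suppose the next letter $x$ replaces $c\in C$ and $c'\in C'$. Then $F$ rises by $1$ on $[c',c)$, falls by $1$ on $[c,c')$, and is unchanged elsewhere. Below, $F$ denotes the function before this step.

If only the carrier scores, it is enough that $\varphi$ rises by at most $1$. If both strategies score and $y\in[c',c)$, then $(x,y]$ contains $c'$ and no element of $C$. Thus $F(y)\leq F(x)-1$, and $\varphi$ does not rise. If neither scores and $y\in[c',c)$, then $F(y)\leq-1$ because $c=\min C$, and again $\varphi$ does not rise.

If only the other strategy scores, then $c=\min C$ and $c'>x>\max C$, so $\varphi\geq F(x)\geq1$. We have $F(y)\leq0$ for $y<c$ and $F(y)\leq F(x)-1$ for $y\geq c'$, while $F$ falls on $[c,c')$. Hence $\varphi$ falls by $1$.
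\end{proof}

\section{Good permutations and Richardson tableaux}\label{sec:good}

\subsection{Consecutive patterns}

\begin{lemma}\label{lem:miss}
If the last letter of the word $ux$ is a miss for the $k$-carrier, then $\dd_k(ux)=\dd_k(u)$.
\end{lemma}

\begin{proof}
Write carriers as increasing words. If a letter $y$ replaces $c$ and turns $C$ into $C^+$, then $Cy$ is Knuth equivalent to $cC^+$, as observed in \cite[Remark~4]{Fuk04}. Indeed, a hit is a row insertion, and for a miss the two words are equal. Hence $e_1\cdots e_k\,u$ is Knuth equivalent to $u'C$, where $u'$ lists the replaced letters and $C$ is the carrier after reading $u$.

Knuth equivalence preserves $\dd_k$, and prefixing $e_1\cdots e_k$ raises $\dd_k$ by exactly $k$. It therefore suffices to show that $\dd_k(u'Cx)\leq\dd_k(u'C)$.

Take $k$ disjoint decreasing subsequences of $u'Cx$. The word $Cx$ is increasing and has $k+1$ letters, and each subsequence uses at most one of them. If $x$ is used, then some $c\in C$ is unused. Since $c<x$, we may replace $x$ by $c$ in its subsequence. This gives $k$ disjoint decreasing subsequences of $u'C$ of the same total size.
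\end{proof}

\begin{theorem}\label{thm:defect}
If $v$ is a consecutive pattern of $w$, then $0\leq\delta_k(v)\leq\delta_k(w)$ for all $k\geq1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:hits} and~\ref{lem:miss}, appending a miss changes neither $\DD_k$ nor $\dd_k$. Appending a hit raises $\DD_k$ by $1$ and $\dd_k$ by at most $1$. So adding a letter on the right never lowers $\delta_k$. Both $\DD_k$ and $\dd_k$ are unchanged when we reverse a word and also reverse the order of its alphabet, so the same holds on the left. Finally, the empty word has defect $0$.
\end{proof}

Combining this with Theorem~\ref{thm:known}(1) gives the following.

\begin{corollary}\label{cor:patterns}
Every consecutive pattern of a good permutation is good.
\end{corollary}

\subsection{Recording tableaux of good permutations}

The \emph{column sequence} of a standard tableau $Q$ is $c_1\cdots c_n$, where $c_m$ is the index of the column containing $m$. By Definition~\ref{def:richardson}, the transpose of $Q$ is a Richardson tableau if and only if
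\begin{equation}\label{eq:R}
\text{whenever $c_m>1$, the last $m'<m$ with $c_{m'}\geq c_m-1$ has $c_{m'}=c_m-1$.}
\end{equation}
Such an $m'$ always exists, because $m$ has a left neighbor in $Q$.

\begin{theorem}\label{thm:richardson}
A permutation is good if and only if the transpose of its recording tableau is a Richardson tableau.
\end{theorem}

\begin{proof}
Fix a standard tableau $Q$ with column sequence $c_1\cdots c_n$. By Theorem~\ref{thm:known}(2), we may work with any one permutation whose recording tableau is $Q$. Define $w\in S_n$ by
\[
w_m<w_{m'}\iff c_m<c_{m'},\ \text{ or }\ c_m=c_{m'}\text{ and }m>m'.
\]
Call $c_m$ the \emph{color} of $w_m$. By induction on $m$, column $j$ of $\PP(w_1\cdots w_m)$ consists of the letters of color $j$. Indeed, a new letter of color $j$ is larger than all earlier letters of smaller color and is smaller than all other earlier letters. If $j>1$, column $j-1$ is at that moment longer than column $j$. So the letter enters at the top of column $j$ and pushes that column down.

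It follows that $\QQ(w)=Q$, and that appending $w_m$ raises $\dd_k$ exactly when $c_m\leq k$. By Lemma~\ref{lem:miss}, every letter of color at most $k$ is a hit for the $k$-carrier. Lemma~\ref{lem:hits} now shows that
\begin{equation}\label{eq:defect}
\delta_k(w)\text{ is the number of hits of color greater than $k$.}
\end{equation}

Give $e_i$ the color $i$. The colors in the $k$-carrier then form a $k$-element set $K$, which starts as $\{1,\dots,k\}$ and obeys the following rule:
\begin{quote}
a color $c\leq\max K$ is a hit and replaces the least element of $K$ that is at least $c$; a color $c>\max K$ is a miss and replaces $\min K$.
\end{quote}
To check this, note that colors first appear in $w$ in the order $1,2,3,\dots$. Up to and including the first appearance of color $k$, each letter therefore replaces the carrier entry of its own color. After that no $e_i$ remains, and the rule follows from the definition of $w$. The rule keeps the colors in the carrier distinct.

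Suppose \eqref{eq:R} holds. Fix $k$ and a position $m$ with $c=c_m>k$. Applying \eqref{eq:R} repeatedly gives positions $m_1<\dots<m_c=m$ such that $c_{m_i}=i$ and all colors strictly between positions $m_i$ and $m_{i+1}$ are smaller than $i$. We claim that, for $i\leq k$, we have $\{1,\dots,i\}\subseteq K$ just after position $m_i$. This is clear for $i=1$. If it holds for some $i<k$, then the colors between $m_i$ and $m_{i+1}$ leave $K$ unchanged, and the color $i+1\leq k\leq\max K$ replaces an element that is at least $i+1$. This proves the claim.

Thus $K=\{1,\dots,k\}$ just after position $m_k$. All colors between $m_k$ and $m$ are smaller than $c$, so $w_m$ is a miss. By \eqref{eq:defect}, all defects vanish and $w$ is good.

Conversely, suppose \eqref{eq:R} fails at $m$, and let $m'$ be as in \eqref{eq:R}. Put $k=c_m-1$. Just after position $m'$ we have $\max K\geq c_{m'}\geq c_m$. Every color strictly between positions $m'$ and $m$ is at most $k-1$. If there is such a color, then $k\geq2$ and the second largest element of $K$ is at least $k-1$, so that color does not replace $\max K$. Hence $w_m$ is a hit of color $k+1$. By \eqref{eq:defect}, $\delta_k(w)>0$ and $w$ is not good.
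\end{proof}

\begin{example}
The recording tableau of $562341$ has column sequence $121231$, which satisfies \eqref{eq:R}. The recording tableau of $5623714$ has column sequence $1212313$, which fails \eqref{eq:R} at $m=7$. Accordingly, $\SD(5623714)$ has rows $134$, $27$, $56$ and is not standard.
\end{example}

\begin{corollary}\label{cor:count}
The number of good tableaux of size $n$ is the $n$th Motzkin number. If the partition $\lambda$ has column lengths $\mu_1\geq\dots\geq\mu_\ell$, then the number of good tableaux of shape $\lambda$ is
\[
\gamma_\lambda=\prod_{i=1}^{\ell-1}\binom{\mu_i+\mu_{i+2}+\mu_{i+3}+\dots+\mu_\ell}{\mu_{i+1}+\mu_{i+2}+\dots+\mu_\ell}.
\]
Each standard tableau of shape $\lambda$ is the soliton decomposition of exactly $\gamma_\lambda$ permutations.
\end{corollary}

\begin{proof}
By \cite[Theorems~1.6 and~1.7]{KP25}, the Richardson tableaux of size $n$ are counted by the $n$th Motzkin number, and those of shape $\mu$ are counted by the displayed product. Theorem~\ref{thm:richardson} gives the first two statements. For a standard tableau $P$, we have $\SD(w)=P$ if and only if $\PP(w)=P$ and $\QQ(w)$ is good. The last statement follows because the RS correspondence is a bijection.
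\end{proof}

\section{Runs and single jumps}\label{sec:runs}

Describing a BBS by its runs and the gaps between them is classical, and leads to the ultradiscrete hungry Toda equation; see~\cite{TNS99} and \cite[Section~4]{IKT12}. In particular, the number of runs is known to be conserved. We derive the form of this description that we need.

Fix a state $X$ with $n$ balls, numbering the boxes so that its leftmost ball is in box $1$ and its rightmost ball is in box $n+g$. Number the individual jumps $1,2,3,\dots$, and add $n$ to the label of a ball each time it jumps. With this convention, the ball that jumps is always the smallest, and it lands as the largest. We call the moment after $\tau$ jumps \emph{step $\tau$}. Time $t$ is step $tn$.

At each step, let $R_1,\dots,R_N$ be the runs, with respect to the current labels, from \emph{right to left}. Let $z_i$ be the number of empty boxes of positive index to the left of $R_i$. Then
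\[
z_1\geq z_2\geq\dots\geq z_N\geq0,
\]
and $z_i-z_{i+1}$ is the size of the gap between $R_{i+1}$ and $R_i$.

\begin{lemma}\label{lem:jump}
Suppose the smallest ball lies in $R_b$, and let $a\leq b$ be the least index with $z_a=z_b$. The runs after the next jump are obtained by deleting the first ball of $R_b$ and appending it, with its new label, to $R_a$. In particular, $N$ does not change. The number $z_i$ increases by $1$ if $a\leq i\leq b$, and is otherwise unchanged.
\end{lemma}

\begin{proof}
The smallest ball is the first ball of $R_b$. The runs $R_b,\dots,R_a$ have no gaps between them and are followed by an empty box, so the ball lands just after $R_a$. If $a<b$, the last ball of $R_b$ exceeds the first ball of $R_{b-1}$, so $R_b$ has at least two balls. Hence the $N$ blocks described in the statement are nonempty and increasing.

No two of these blocks merge. The vacated box separates block $b$ from block $b+1$. Block $a$ ends in the largest ball, so it cannot merge with block $a-1$. For every other pair of neighboring blocks, the gap and the two balls facing it are unchanged. The statement about $z_i$ follows from the positions of the vacated box and the newly filled box.
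\end{proof}

We say that this jump \emph{starts} in $R_b$ and \emph{lands} in $R_a$. It is a \emph{transfer} if $a<b$, and it \emph{crosses boundary $i$} if $a\leq i<b$. Writing $z_i(\tau)$ for the value at step $\tau$, we have
\begin{equation}\label{eq:contact}
z_i(\tau)=z_{i+1}(\tau)\quad\text{whenever jump $\tau$ crosses boundary $i$.}
\end{equation}

Let $\rho_i(\tau)$ be the length of $R_i$ at step $\tau$, and put
\[
A_i=\rho_1+\dots+\rho_i,\qquad s_i=z_i+n-A_i,
\]
with $A_0=0$. Thus $R_i$ begins in box $s_i+1$. The function $A_i$ increases by $1$ at each jump that crosses boundary $i$, and is otherwise constant. For a function $f$ of the step, write
\[
\Delta f(\tau)=f(\tau+n)-f(\tau).
\]

\begin{lemma}\label{lem:identities}
For all $\tau\geq0$,
\begin{align}
\Delta z_i(\tau)&=A_i(\tau+n)-A_{i-1}(\tau) &&(1\leq i\leq N),\label{eq:dz}\\
\Delta s_i(\tau)&=\rho_i(\tau) &&(1\leq i\leq N),\label{eq:ds}\\
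s_i(\tau)-s_{i+1}(\tau+n)&=z_i(\tau)-z_{i+1}(\tau) &&(1\leq i<N).\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Every ball makes exactly one of the jumps $\tau+1,\dots,\tau+n$. In the notation of Lemma~\ref{lem:jump}, exactly $A_i(\tau+n)$ of these jumps have $a\leq i$, and exactly $A_{i-1}(\tau)$ have $b<i$. The difference counts those with $a\leq i\leq b$, which proves \eqref{eq:dz}. Equation \eqref{eq:ds} follows from \eqref{eq:dz} and the definition of $s_i$. It shows that, at step $\tau$, the run $R_{i+1}$ ends in box $s_{i+1}(\tau+n)$. This gives \eqref{eq:gap}.
\end{proof}

The index of the run containing a given ball never increases, so there are finitely many transfers. For the same reason, the dynamics cannot permute the runs nontrivially. Hence the state at time $t$ is steady exactly when no transfer occurs after step $tn$. Let $\tau^*$ be the number of the last jump that is a transfer, or $0$ if there is none. If $\Lambda$ is the soliton partition of $X$, then
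\begin{equation}\label{eq:sst}
\sst(X)=\lceil\tau^*/n\rceil,\qquad\text{and}\qquad \rho_i(\tau)=\Lambda_i\ \text{ for all }\tau\geq\tau^*.
\end{equation}

\begin{example}
For $562341$, steps $1$, $2$, and $3$ are $56234e7$, $56e3487$, and $56ee4879$. The corresponding values of $(z_1,z_2,z_3)$ are $(1,0,0)$, $(1,1,0)$, and $(2,2,0)$. Jump $3$ is a transfer from $R_2$ to $R_1$.
\end{example}

\section{The maximum steady-state time for a soliton partition}\label{sec:time}

We keep the notation of Section~\ref{sec:runs}. If the last transfer lands in $R_k$, we will show that $z_{k+1}$ grows at an average rate of at least $\Lambda_k$ per move until the move containing that transfer. On the other hand, its eventual rate is $\Lambda_{k+1}$, and this limits how large it can be. Both estimates come from one comparison lemma.

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Let $f_1\geq\dots\geq f_N$ be real-valued functions on the nonnegative integers. Suppose that, for all $i$ and all $\tau\geq1$,
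\begin{equation}\label{eq:hyp}
\Delta f_i(\tau)>\Delta f_i(\tau-1)\quad\Longrightarrow\quad i<N\ \text{ and }\ f_i(\tau+n)=f_{i+1}(\tau+n).
\end{equation}
Then, for all $i$, all integers $t\geq1$, and all $\tau\geq(t-1)n$,
\[
f_i(tn)\geq f_N(0)+t\,\Delta f_i(\tau).
\]
\end{lemma}

\begin{proof}
Put $V_i(\tau)=\max_{j\geq i}\Delta f_j(\tau)$. By \eqref{eq:hyp} and the ordering of the functions, for every $j$ and $\tau\geq1$ we have
\[
\Delta f_j(\tau)\leq\Delta f_j(\tau-1),\qquad\text{or else}\qquad j<N\ \text{ and }\ \Delta f_j(\tau)\leq\Delta f_{j+1}(\tau).
\]
Downward induction on $j$ gives $\Delta f_j(\tau)\leq V_j(\tau-1)$. So each $V_i$ is weakly decreasing in $\tau$, and it suffices to prove
\[
f_i(tn)\geq f_N(0)+t\,V_i((t-1)n).
\]

We use induction on $t$, for all $i$ at once. Let $V=V_i((t-1)n)$, and choose $j\geq i$ with $\Delta f_j((t-1)n)=V$. Then $f_j((t-1)n)\geq f_N(0)+(t-1)V$. This is clear for $t=1$, and for $t\geq2$ it follows from the induction hypothesis because $V_j((t-2)n)\geq V$. Therefore
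\[
f_i(tn)\geq f_j(tn)=f_j((t-1)n)+V\geq f_N(0)+tV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For all $i$, all $t\geq1$, and all $\tau\geq(t-1)n$, we have $z_i(tn)\geq t\,\Delta z_i(\tau)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dz}, the inequality $\Delta z_i(\tau)>\Delta z_i(\tau-1)$ forces jump $\tau+n$ to cross boundary $i$. So \eqref{eq:contact} gives \eqref{eq:hyp} for $f_i=z_i$. Apply Lemma~\ref{lem:compare}, noting that $z_N(0)=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $i$ and all $t\geq\sst(X)$, we have
\[
z_i(tn)\leq t\Lambda_i+g+\sum_{j<i}(\Lambda_j-\Lambda_i).
\]
\end{lemma}

\begin{proof}
Put $y_i(\tau)=s_i(\tau+in)$. Then $y_1(0)=s_1(0)+\rho_1(0)=n+g$. By Lemma~\ref{lem:identities},
\[
\Delta y_i(\tau)=\rho_i(\tau+in),\qquad
y_i(\tau)-y_{i+1}(\tau)=z_i(\tau+in)-z_{i+1}(\tau+in)\geq0.
\]
If $\Delta y_i(\tau)<\Delta y_i(\tau-1)$, then jump $\tau+in$ is a transfer starting in $R_i$. In that case $i>1$ and the jump crosses boundary $i-1$, so
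\[
y_{i-1}(\tau+n)-y_i(\tau+n)=z_{i-1}(\tau+in)-z_i(\tau+in)=0.
\]
Hence Lemma~\ref{lem:compare} applies to the functions $-y_N\geq\dots\geq-y_1$. Taking $\tau$ large in its conclusion, we obtain $y_i(un)\leq n+g+u\Lambda_i$ for all integers $u\geq1$. In other words,
\begin{equation}\label{eq:sbound}
s_i(tn)\leq n+g+(t-i)\Lambda_i
\end{equation}
for all $t>i$. By \eqref{eq:ds} and \eqref{eq:sst}, the difference $s_i(tn)-t\Lambda_i$ is constant for $t\geq\sst(X)$. So \eqref{eq:sbound} holds for all $t\geq\sst(X)$. For these $t$ we have $z_i(tn)=s_i(tn)-n+\Lambda_1+\dots+\Lambda_i$, and the lemma follows.
\end{proof}

\subsection{Proof of the upper bound}

\begin{theorem}\label{thm:upper}
Suppose $t=\sst(X)\geq1$ and the last transfer lands in $R_k$. Then $k<N$, $\Lambda_k>\Lambda_{k+1}$, and
\begin{equation}\label{eq:main}
(t-1)(\Lambda_k-\Lambda_{k+1})<g+\sum_{j=1}^{k}(\Lambda_j-\Lambda_{k+1}).
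\end{equation}
Consequently, every state $X$ satisfies $\sst(X)\leq T(\Lambda,g)$.
\end{theorem}

\begin{proof}
We have $(t-1)n<\tau^*\leq tn$, and jump $\tau^*$ crosses boundary $k$. So $k<N$ and $z_k(\tau^*)=z_{k+1}(\tau^*)$. By \eqref{eq:dz} and \eqref{eq:sst}, $\Delta z_i(\tau^*)=\Lambda_i$ for all $i$, and hence
\[
z_k(\tau^*+n)-z_{k+1}(\tau^*+n)=\Lambda_k-\Lambda_{k+1}.
\]
Jump $\tau^*+n$ is made by the same ball as jump $\tau^*$, so it starts and lands in $R_k$. It raises $z_k$ and not $z_{k+1}$, so the left side is positive. Thus $\Lambda_k>\Lambda_{k+1}$.

Next we show that
\begin{equation}\label{eq:before}
z_{k+1}((t-1)n)\geq(t-1)\Lambda_k.
\end{equation}
This is trivial for $t=1$, so let $t\geq2$. Since $z_{k+1}\leq z_k$, with equality at step $\tau^*$,
\[
\Delta z_{k+1}(\tau^*-n)\geq\Delta z_k(\tau^*-n)=A_k(\tau^*)-A_{k-1}(\tau^*-n)\geq A_k(\tau^*)-A_{k-1}(\tau^*)=\Lambda_k.
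\]
As $\tau^*-n>(t-2)n$, Lemma~\ref{lem:lower} with $t-1$ in place of $t$ gives \eqref{eq:before}.

Finally, $A_k$ increases at jump $\tau^*$, so
\[
\Delta z_{k+1}((t-1)n)=A_{k+1}(tn)-A_k((t-1)n)>A_{k+1}(tn)-A_k(tn)=\Lambda_{k+1}.
\]
Adding this to \eqref{eq:before} and applying Lemma~\ref{lem:upper}, we get
\[
(t-1)\Lambda_k+\Lambda_{k+1}<z_{k+1}(tn)\leq t\Lambda_{k+1}+g+\sum_{j=1}^{k}(\Lambda_j-\Lambda_{k+1}).
\]
This is \eqref{eq:main}. Dividing by $\Lambda_k-\Lambda_{k+1}$ gives $t\leq T(\Lambda,g)$.
\end{proof}

\subsection{States attaining the bound}

\begin{theorem}\label{thm:sharp}
Let $\Lambda$ be a nonrectangular partition of $n$, and let $g\geq0$. There is a state $X$ with soliton partition $\Lambda$, with $g$ empty boxes between its leftmost and rightmost balls, and with $\sst(X)=T(\Lambda,g)$.
\end{theorem}

\begin{proof}
Choose $k$ attaining the maximum in the definition of $T(\Lambda,g)$, and put $\ell=\Lambda_{k+1}$. Cut the word $12\cdots n$ into consecutive blocks $B_0,B_1,\dots,B_{N-1}$ of respective lengths
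\[
\ell,\ \Lambda_1,\dots,\Lambda_k,\ \Lambda_{k+2},\dots,\Lambda_N,
\]
and let
\[
X=B_{N-1}\cdots B_2B_1\underbrace{e\cdots e}_{g}B_0.
\]
Initially $R_{i+1}=B_i$. The \emph{head} of $B_i$ consists of its first $\min(\ell,|B_i|)$ balls, and its \emph{tail} consists of the other $q_i$ balls. These names refer to fixed sets of balls throughout the evolution. We have $q_1\geq\dots\geq q_k>0$, and all other tails are empty. Put $\sigma_i=g+q_1+\dots+q_i$, so that $\sigma_0=g$.

For each $i$, number the jumps made by balls in the tail of $B_i$ as $1,2,3,\dots$. We claim that:
\begin{enumerate}
\item[(a)] balls in the head of $B_i$ always land in $R_{i+1}$;
\item[(b)] the $m$th jump of the tail of $B_i$ lands in $R_{i+1}$ if $m\leq\sigma_{i-1}$, and in $R_i$ otherwise.
\end{enumerate}
Assume the claim holds for all jumps up to some step. Tail jumps $m$ and $m+q_i$ are made by the same ball. So, up to and including the next jump, the $m$th jump of the tail of $B_i$ starts in $R_{i+1}$ if $m\leq\sigma_i$, and in $R_i$ otherwise.

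Let $h_i$ and $m_i$ count the jumps made so far by the head and the tail of $B_i$, except that we set $m_0=\infty$ and $m_N=0$. In each move the blocks jump in the order $B_0,B_1,\dots$. Comparing their sizes shows that, at every step,
\[
h_0\geq h_1\geq\dots\geq h_{N-1}\qquad\text{and}\qquad m_0\geq m_1\geq\dots\geq m_N.
\]
By Lemma~\ref{lem:jump}, the gap $E_i=z_i-z_{i+1}$ gains $1$ for each jump starting in $R_i$ and loses $1$ for each jump landing in $R_{i+1}$. Writing $x_+=\max(x,0)$, we obtain, for $1\leq i<N$,
\begin{align*}
E_i={}&\bigl[h_{i-1}-h_i\bigr]+\bigl[\min(m_{i-1},\sigma_{i-1})-\min(m_i,\sigma_{i-1})\bigr]\\
&+\bigl[(m_i-\sigma_i)_+-(m_{i+1}-\sigma_i)_+\bigr].
\end{align*}
For $i=1$, the term $\min(m_0,\sigma_0)=g$ accounts for the initial gap. All three brackets are nonnegative.

Suppose the next jump is by a ball in the head of $B_i$. Then $i=0$ or $h_{i-1}>h_i$. In either case $R_{i+1}$ is followed by an empty box, and (a) holds.

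Suppose instead that it is jump $m=m_i+1$ of the tail of $B_i$. Then $1\leq i\leq k$ and $m_{i-1}>m_i$. Also $h_{i-1}=h_i$, because both heads have $\ell$ balls and have finished jumping in the current move. If $m\leq\sigma_{i-1}$, the ball starts in $R_{i+1}$ and the second bracket of $E_i$ is positive, so it lands in $R_{i+1}$.

Now let $m>\sigma_{i-1}$. Either $i=1$ or the third bracket of $E_{i-1}$ is positive, so $R_i$ is followed by an empty box. If $m>\sigma_i$, the ball starts in $R_i$ and therefore lands there. If $m\leq\sigma_i$, it starts in $R_{i+1}$ and all three brackets of $E_i$ vanish, so it again lands in $R_i$. This proves the claim.

Eventually $R_i$ consists of the head of $B_{i-1}$ together with, if $i\leq k$, the tail of $B_i$. It then has $\Lambda_i$ balls, so the soliton partition is $\Lambda$. Jump number $\sigma_k$ of the tail of $B_k$ is a transfer, and it takes place during move $\lceil\sigma_k/q_k\rceil=T(\Lambda,g)$. Hence $\sst(X)\geq T(\Lambda,g)$, and Theorem~\ref{thm:upper} gives equality.
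\end{proof}

\begin{example}
For $\Lambda=(3,2,1)$ and $g=0$, the maximum $T(\Lambda,0)=3$ occurs at $k=2$. The blocks are $B_0=1$, $B_1=234$, and $B_2=56$, so $X$ is the permutation $562341$ from the introduction.
\end{example}

\section{Permutations with maximum steady-state time}\label{sec:n-3}

\subsection{A bound in terms of ascents}

A permutation in $S_n$ with $N$ runs has $n-N$ ascents, and its soliton partition has $N$ parts. For every $k<N$,
\begin{equation}\label{eq:asc}
\sum_{j=1}^{k}(\Lambda_j-\Lambda_{k+1})\leq\sum_{j=1}^{N}(\Lambda_j-1)=n-N.
\end{equation}

\begin{corollary}\label{cor:ascents}
If $w\in S_n$ has $a$ ascents, then $\sst(w)\leq a$. For each $a$ with $2\leq a\leq n-3$, equality holds for some such $w$.
\end{corollary}

\begin{proof}
The bound follows from Theorem~\ref{thm:upper} and \eqref{eq:asc}. For equality, apply Theorem~\ref{thm:sharp} with $g=0$ to the partition $\Lambda=(a,2,1^{n-a-2})$, which has $n-a$ parts and $T(\Lambda,0)=a$.
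\end{proof}

\subsection{Proof of the $n-3$ conjecture}

\begin{theorem}\label{thm:n-3}
Let $n\geq5$ and $w\in S_n$. Then $\sst(w)\leq n-3$, with equality if and only if $\QQ(w)=\widehat Q$.
\end{theorem}

\begin{proof}
If $\QQ(w)=\widehat Q$, then $\sst(w)=n-3$ by \cite[Theorem~6.7]{DGGRS23}. So suppose that $t=\sst(w)\geq n-3$. We must show that $t=n-3$ and $\QQ(w)=\widehat Q$.

First we find the soliton partition. Let the last transfer land in $R_k$. If $k=1$, then \eqref{eq:main} gives $t<2$, which is impossible. So $k\geq2$ and $N\geq3$. By \eqref{eq:main} and \eqref{eq:asc},
\[
1\leq n-4\leq t-1\leq(t-1)(\Lambda_k-\Lambda_{k+1})<\sum_{j=1}^{k}(\Lambda_j-\Lambda_{k+1})\leq n-N\leq n-3.
\]
This forces $t=n-3$, $N=3$, $k=2$, $\Lambda_2-\Lambda_3=1$, and $n-3\Lambda_3=n-3$. Hence $\Lambda=(n-3,2,1)$.

Next we follow the leftmost run. Equation \eqref{eq:dz} gives $\Delta z_3=\rho_3$, so Lemma~\ref{lem:upper} yields
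\[
\sum_{u=0}^{t-1}\rho_3(un)=z_3(tn)\leq t+(n-3)=2t.
\]
The run $R_3$ never gains a ball, and it loses one during move $t$. So every term of the sum is at least $2$, and therefore equals $2$. Using the original labels, we conclude that
\begin{equation}\label{eq:R3}
R_3=w_1w_2\quad\text{at times }0,1,\dots,t-1.
\end{equation}
In particular, the descents of $w$ are at $2$ and at some position $p$ with $2<p\leq n-1$.

By \eqref{eq:ds}, the runs $R_3$, $R_2$, $R_1$ at time $1$ begin in boxes $3$, $p+1$, $n+1$. By Lemma~\ref{lem:first}, $R_1$ is then the first row of $\PP(w)$, as was also shown in~\cite{CFGSZ26}. It has $\Lambda_1=n-3$ balls by Theorem~\ref{thm:greene}(2), so it gains no more. The run $R_2$ at time $1$ is therefore a single ball $x$, and by \eqref{eq:R3} no transfer occurs between times $1$ and $t-1$.

The gap between $R_3$ and $R_2$ is $p-4$ at time $1$. By \eqref{eq:dz}, it shrinks by $1$ in each of the next $t-2$ moves, so at time $t-1$ it equals
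\[
p-4-(t-2)=p-(n-1).
\]
Since gaps are nonnegative, $p=n-1$. Lemma~\ref{lem:first} now shows that the only letters bumped from the first row during the RS insertion of $w$ are $w_1$, $w_2$, and $x$, at insertions $3$, $4$, and $n$ respectively. As $w_1<w_2$, the entries $3$ and $4$ lie in the second row of $\QQ(w)$. If $x<w_2$, the entry $n$ lies in the third row, and $\QQ(w)=\widehat Q$.

It remains to exclude $x>w_2$. In that case the second row of $\PP(w)$ has three entries, so $n-3\geq3$ and $t-2\geq1$. The state at time $t-2$ then contains the string $w_1\,w_2\,e\,x$. In the next move $w_1$ fills the empty box, and $w_2$ jumps before $x$ does. So $w_2$ leaves $R_3$ during move $t-1$, contradicting \eqref{eq:R3}.
\end{proof}

\begin{thebibliography}{DGGRS23}

\bibitem[CFGSZ26]{CFGSZ26}
M.~Cofie, O.~Fugikawa, E.~Gunawan, M.~Stewart, and D.~Zeng.
Box-ball systems and RSK recording tableaux.
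\emph{Involve}, 19(3):361--392, 2026. arXiv:2209.09277.

\bibitem[DGGRS23]{DGGRS23}
B.~Drucker, E.~Garcia, E.~Gunawan, A.~Rumbolt, and R.~Silver.
RSK tableaux and box-ball systems.
\emph{Combinatorial Theory}, 3(2), \#2, 2023. arXiv:2112.03780.

\bibitem[FOY00]{FOY00}
K.~Fukuda, M.~Okado, and Y.~Yamada.
Energy functions in box ball systems.
\emph{Internat. J. Modern Phys. A}, 15(9):1379--1392, 2000.

\bibitem[Fuk04]{Fuk04}
K.~Fukuda.
Box-ball systems and Robinson--Schensted--Knuth correspondence.
\emph{J. Algebraic Combin.}, 19:67--89, 2004.

\bibitem[Gre74]{Gre74}
C.~Greene.
An extension of Schensted's theorem.
\emph{Adv. Math.}, 14:254--265, 1974.

\bibitem[IKT12]{IKT12}
R.~Inoue, A.~Kuniba, and T.~Takagi.
Integrable structure of box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry.
\emph{J. Phys. A}, 45:073001, 2012. arXiv:1109.5349.

\bibitem[KP25]{KP25}
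S.~N. Karp and M.~E. Precup.
Richardson tableaux and components of Springer fibers equal to Richardson varieties.
arXiv:2506.20792, 2025.

\bibitem[LLPS19]{LLPS}
J.~Lewis, H.~Lyu, P.~Pylyavskyy, and A.~Sen.
Scaling limit of soliton lengths in a multicolor box-ball system.
arXiv:1911.04458, 2019.

\bibitem[Sag01]{Sag01}
B.~E. Sagan.
\emph{The Symmetric Group}, second edition.
Graduate Texts in Mathematics 203, Springer, 2001.

\bibitem[Tak93]{Tak93}
D.~Takahashi.
On some soliton systems defined by using boxes and balls.
In \emph{Proceedings of the International Symposium on Nonlinear Theory and Its Applications (NOLTA '93)}, pages 555--558, 1993.

\bibitem[TM97]{TM97}
D.~Takahashi and J.~Matsukidaira.
Box and ball system with a carrier and ultradiscrete modified KdV equation.
\emph{J. Phys. A}, 30:L733--L739, 1997.

\bibitem[TNS99]{TNS99}
T.~Tokihiro, A.~Nagai, and J.~Satsuma.
Proof of solitonical nature of box and ball systems by means of inverse ultra-discretization.
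\emph{Inverse Problems}, 15:1639--1662, 1999.

\bibitem[TS90]{TS90}
D.~Takahashi and J.~Satsuma.
A soliton cellular automaton.
\emph{J. Phys. Soc. Japan}, 59:3514--3519, 1990.

\end{thebibliography}

\end{document}
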